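\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PB}{\mathbb{P}^{\rm BM}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
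\numberwithin{equation}{section}

\begin{document}

\title[The full upper tail for the 1D frog model]{The full upper tail and the exact slowdown constant for the one-dimensional frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T(0,n)$ be the first passage time of the frog model on $\Z$, and let $\mu$ be its time constant. Can, Kubota and Nakajima proved that $-\log\P(\T(0,n)\ge(\mu+\xi)n)\sim r_*\sqrt{\xi n}$, where $r_*$ is the infimum of a Brownian energy over a space of profiles. We solve this variational problem: a single step is optimal, and $r_*=-\int_0^\infty\log(2\Phi(z)-1)\,\dd z\approx1.4629$. We also determine the logarithmic asymptotics of $\P(\T(0,n)\ge\mu n+\Delta)$ for all $\Delta\gg\sqrt n$. The tail is Gaussian up to a critical multiple of $n^{2/3}$, and its logarithm is asymptotic to $-r_*\sqrt\Delta$ when $\Delta\gg n^{2/3}$. The main tool is a sharp differential inequality for the heat equation on shrinking intervals.
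\end{abstract}

\maketitle

\section{Introduction}

The frog model describes an infection carried by random walkers. Every site of a graph holds one particle, called a frog. One frog is awake at time zero, and all the others sleep. A frog that is awake performs a simple random walk and wakes up each frog that it meets. The continuous-time version is also known as the stochastic combustion model, or the reaction $X+Y\to2X$.

On $\Z^d$ the infected region grows linearly \cite{AMP,RS}. In one dimension, long delays are much more likely than exponentially rare events. To stop the front for a time $u$, it is enough to restrain about $\sqrt u$ frogs behind it. The simplest way to do so is to forbid one site to all of them, and we call this strategy a \emph{fixed wall}. There are many competing strategies. The wall may retreat from time to time, and a second wall on the left may keep some of the frogs asleep. We show that none of these is cheaper than the fixed wall on the exponential scale. We then use this fact to describe the whole upper tail of the passage time.

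\subsection{The main result}
Let $(S^x_k)_{k\ge0}$, $x\in\Z$, be independent simple symmetric random walks with $S^x_0=x$. Put $t(x,y):=\inf\{k\ge0:S^x_k=y\}$, and define the \emph{first passage time} by
\[
\T(x,y):=\inf\Big\{\sum_{i=1}^kt(x_{i-1},x_i):\ k\ge1,\ x_0=x,\ x_k=y,\ x_1,\dots,x_{k-1}\in\Z\Big\}.
\]
Thus $\T(0,n)$ is the time at which the frog at $n$ wakes up when the infection starts from $0$. The \emph{time constant} $\mu:=\lim_n\E\T(0,n)/n$ is finite, and it is also the almost sure limit of $\T(0,n)/n$ \cite{AMP}.

Can, Kubota and Nakajima \cite[Theorem 1.1]{CKN} proved that for every fixed $\xi>0$,
\begin{equation}\label{eq:CKN}
\lim_{n\to\infty}\frac{-1}{\sqrt n}\log\P\big(\T(0,n)\ge(\mu+\xi)n\big)=r_*\sqrt\xi,\qquad r_*:=\inf_{f\in\mathcal C(1)}E(f)\in(0,\infty).
\end{equation}
Here $\mathcal C(1)$ consists of the functions $f:\R\to[0,1]$ that are non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$, with limit $0$ at the origin and limit $1$ at $+\infty$. The energy is
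\[
E(f):=-\int_\R\log\PB_x\big(\tau_y\ge f(y)-f(x)\ \ \forall y\in\R\big)\,\dd x,
\]
where $\tau_y$ is the hitting time of $y$ by a Brownian motion $B$, which starts from $x$ under $\PB_x$. This leaves open the value of $r_*$, as well as deviations whose size is not of order $n$.

Let $\Phi$ be the standard normal distribution function, and set
\[
\kappa:=-\int_0^\infty\log\big(2\Phi(z)-1\big)\,\dd z\approx1.4629 .
\]

\begin{theo}\label{thm:main}
The limit $\sigma^2:=\lim_n\Var(\T(0,n))/n$ exists and lies in $(0,\infty)$. Define
\[
I_n(\Delta):=\min_{0\le u\le\Delta}\Big\{\kappa\sqrt u+\frac{(\Delta-u)^2}{2\sigma^2n}\Big\}.
\]
Along every sequence of pairs $(n,\Delta)\in\N\times(0,\infty)$ with $\Delta/\sqrt n\to\infty$,
\[
-\log\P\big(\T(0,n)\ge\mu n+\Delta\big)=(1+o(1))\,I_n(\Delta).
\]
\end{theo}

There is no upper restriction on $\Delta$. The remaining range $\Delta=O(\sqrt n)$ is governed by the central limit theorem, see Proposition~\ref{prop:gauss}.

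\begin{cor}\label{cor:main}
\begin{itemize}
\item[(i)] If $\Delta/n^{2/3}\to\infty$, then $-\log\P(\T(0,n)\ge\mu n+\Delta)\sim\kappa\sqrt\Delta$. In particular $r_*=\kappa$, and the infimum in \eqref{eq:CKN} is attained by $f=\1_{[1,\infty)}$.
\item[(ii)] If $\Delta/\sqrt n\to\infty$ and $\Delta/n^{2/3}\to0$, then $-\log\P(\T(0,n)\ge\mu n+\Delta)\sim\Delta^2/(2\sigma^2n)$.
\item[(iii)] For every $x>0$,
\[
\lim_{n\to\infty}\frac{-1}{n^{1/3}}\log\P\big(\T(0,n)\ge\mu n+xn^{2/3}\big)=I_1(x).
\]
This limit equals $x^2/(2\sigma^2)$ if and only if $x\le\frac32(\kappa\sigma^2)^{2/3}$.
\end{itemize}
\end{cor}

\begin{rem}
The proof of Theorem~\ref{thm:main} does not use \eqref{eq:CKN}, which enters only in the identification $r_*=\kappa$. In Section 3 of the arXiv version of \cite{CKN}, the finiteness of $r_*$ is checked through the bound $E(\1_{[1,\infty)})\le1/2$. That bound comes from the incorrect inequality $\log(1-x)\ge-x/2$, and the true value of this energy is $\kappa$. Only finiteness is needed there.
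\end{rem}

\subsection{Related works}
For the continuous-time model on $\Z$, Comets, Quastel and Ram\'irez \cite{CQR} proved a central limit theorem with positive variance by means of regeneration times. We need a discrete-time version with some quantitative complements, and we prove it directly. B\'erard and Ram\'irez \cite{BR} discovered the subexponential decay of slowdown probabilities and placed the exponent between $1/3$ and $1/2$. The sharpest earlier result known to us is \eqref{eq:CKN}. Its authors have recently found explicit rate constants in all dimensions $d\ge2$ \cite{CKN2}, and the one-dimensional constant is still given there by the variational problem.

We take several ideas from \cite{CKN}. The most important is to fix the profile of passage times on a grid, so that the frogs are subject to independent constraints. Lemma~\ref{lem:start}, the removal of distant frogs in Section~\ref{subsec:local}, and the bound \eqref{eq:longjump} on long jumps also follow that paper.

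The integral defining $\kappa$ is known from the survival problem for a static target among independent walkers with a deterministic initial condition, see Meerson, Vilenkin and Krapivsky \cite{MVK}. The optimality of a fixed wall resembles the Pascal principle \cite{MOBC,DGRS}, according to which a target among Poisson distributed moving traps survives best by standing still. That principle concerns a linear functional of the hitting probabilities. Our functional is logarithmic, and the walls also decide when each trap starts to move. We use instead the maximum principle, in the manner of the differential Harnack inequalities of Li and Yau \cite{LY}. Concavity properties of the Dirichlet heat flow that involve inverse error functions appear in the work of Ishige, Salani and Takatsu \cite{IST}.

Finally, $I_n$ has the form familiar from sums of independent variables with stretched exponential tails, see Nagaev \cite{Nag} and Brosset, Klein, Lagnoux and Petit \cite{BKLP}. Our truncation argument is modelled on that theory.

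\subsection{Sketch of proof}\leavevmode

\smallskip
\noindent\textbf{Step 1: The cost of a local delay.}
We show that delaying the front for a time $u$ over a distance $O(\sqrt u)$ costs at least $(\kappa-o(1))\sqrt u$. Rescale so that $u=1$ and fix the motion of the two walls. Let $\theta(s,x)$ be the probability that a frog at $x$ avoids the walls when a time $s$ remains. Then $\theta$ solves the heat equation on an interval that shrinks as $s$ grows, and the energy is $\frac12\iint(-\theta_{xx}/\theta)\,\dd x\,\dd s$. Writing $\zeta$ for the inverse of $2\Phi-1$, we prove that
\[
-\theta_{xx}\ge s^{-1/2}\,\zeta(\theta)\,|\theta_x|.
\]
Equality holds for the fixed wall. When there is one wall, integration gives $\int(-\theta_{xx}/\theta)\,\dd x\ge\kappa/\sqrt s$. When there are two, we obtain the larger bound $3/(2\sqrt s)$. Integrating in $s$ shows that the energy is at least $\kappa$.

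\smallskip
\noindent\textbf{Step 2: Gaussian fluctuations.}
Geodesics rarely make long jumps, so $\T$ is additive up to errors with bounded moments. This yields the variance asymptotics and the central limit theorem.

\smallskip
\noindent\textbf{Step 3: Combining the two mechanisms.}
For the upper bound on the probability, we cut $[0,n]$ into blocks. Only boundedly many blocks are very slow, and Step 1 applies to them. The sum over the other blocks has Gaussian exponential moments. For the lower bound, we put a fixed wall at the origin and impose a deviation of central limit size on each of many independent blocks.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects elementary estimates. In Section~\ref{sec:main} we state four propositions and deduce the main results from them. Sections~\ref{sec:wall}, \ref{sec:gauss} and \ref{sec:moderate} prove these propositions.

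We use the following notation and elementary facts.
\begin{itemize}
\item The letters $c,C$ denote positive finite constants that may change from line to line. We write $\|\cdot\|_p$ for the $L^p(\P)$ norm.
\item For $A\subset\R$, the time $\T_A(x,y)$ is defined like $\T(x,y)$, with the restriction $x_0,\dots,x_{k-1}\in A$. It depends only on the walks started in $A$, and $\T_A\ge\T$.
\item The time $\T$ satisfies the triangle inequality, and $\T(x,y)\ge|x-y|$. Since walks cannot skip sites, $\T(x,y)$ increases as $y$ moves away from $x$ on either side. For the same reason, $\T(x,y)=\T_{(-\infty,y)}(x,y)$ when $x<y$.
\item A \emph{geodesic} is a minimizing sequence $(x_i)$ without repetitions. Geodesics exist because the times are integers. Each \emph{jump} $x_{i-1}\to x_i$ of a geodesic satisfies $t(x_{i-1},x_i)=\T(x_{i-1},x_i)$. Since $\T(x_0,x_i)$ is strictly increasing in $i$,
\begin{equation}\label{eq:record}
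\text{each vertex of a geodesic lies outside the interval spanned by the earlier ones.}
\end{equation}
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates for Brownian motion and simple random walk}
For $z\ge0$ let $H(z):=2\Phi(z)-1$. Let $\zeta:[0,1)\to[0,\infty)$ be the inverse of $H$, and put
\[
G(v):=\int_0^v\frac{\zeta(w)}w\,\dd w,\qquad0\le v\le1 .
\]
We have $H(z)\le z$ and $H(4/3)=0.817\ldots>4/5$. By the reflection principle,
\begin{equation}\label{eq:BM}
\PB_0\Big(\max_{[0,s]}B<a\Big)=H(a/\sqrt s),\qquad\PB_0\Big(\max_{[0,s]}|B|<a\Big)\ge2H(a/\sqrt s)-1 .
\end{equation}

\begin{lem}\label{lem:kappa}
We have $\zeta''=\zeta\,(\zeta')^2$, $G(v)\ge5v/4$, and $G(1)=\kappa<3/2$.
\end{lem}
\begin{proof}
Let $a:=\sqrt{\pi/2}>5/4$. Then $\zeta'=ae^{\zeta^2/2}$, which gives the differential equation. It follows by induction that all derivatives of $\zeta$ are nonnegative. In particular $\zeta(v)\ge av$, so $G(v)\ge av$. Fubini's theorem gives
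\[
\kappa=\int_0^\infty\int_{H(z)}^1\frac{\dd w}w\,\dd z=G(1).
\]
Put $\rho(v):=\zeta(v)-av$. Since $\zeta(0)=\zeta''(0)=0$, the function $\rho(v)/v^3=\frac12\int_0^1(1-w)^2\zeta'''(vw)\,\dd w$ is non-decreasing. The function $v^2-\frac43v^3$ has integral zero on $[0,1]$ and changes sign once, from positive to negative. Hence $\int_0^1\rho(v)(v^{-1}-\frac43)\,\dd v\le0$. Also $\int_0^1\zeta=\sqrt{2/\pi}$, the mean absolute value of a standard normal variable. Therefore
\[
\kappa\le a+\frac43\Big(\frac1a-\frac a2\Big)=1.481\ldots<\frac32 .\qedhere
\]
\end{proof}

The probability that a fixed wall holds up to time $u$ is
\[
W(u):=\P\big(t(x,1)>u\ \ \forall x\le0\big)=\prod_{y\ge1}\P(t(0,y)>u).
\]

\begin{lem}\label{lem:rw}
\begin{itemize}
\item[(i)] For $y\in\N$ and $u>0$, we have $\P(t(0,y)\le u)\le e^{-y^2/(2u)}$.
\item[(ii)] The function $W$ is positive, and $-\log W(u)\sim\kappa\sqrt u$ as $u\to\infty$.
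\item[(iii)] For every $\eta>0$ there is $M$ such that $\prod_{y>M\sqrt u}\P(t(0,y)>u)\ge e^{-\eta\sqrt u}$ for all $u\ge1$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is the maximal form of Hoeffding's inequality. For $u\ge1$, the reflection principle and the local limit theorem give
\[
\P(t(0,y)>u)=\P\big(-y\le S^0_{\lfloor u\rfloor}<y\big)\ge c\min\{1,y/\sqrt u\}.
\]
Together with (i), this shows that $g_u(z):=-\log\P(t(0,\lceil z\sqrt u\rceil)>u)$ is at most $C(1+|\log z|)e^{-z^2/2}$ for $z>0$. By the central limit theorem, $g_u(z)\to-\log H(z)$. Since $-\log W(u)=\sqrt u\int_0^\infty g_u$, dominated convergence gives (ii). The product in (iii) is at least $\exp(-\sqrt u\int_{M-1}^\infty g_u)$, so the same domination gives (iii).
\end{proof}

\subsection{An a priori estimate for the frog model}
The next lemma is a form of \cite[Lemma 2.6]{CKN}.

\begin{lem}\label{lem:start}
For all $m\in\N$ and $v>0$, we have $\P\big(\T(0,m)\wedge\T(0,-m)>v\big)\le\exp(Cm-cv/m)$.
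\end{lem}
\begin{proof}
In $k^2$ steps, a walk visits at least $k$ sites with probability bounded away from zero. Hence it visits fewer than $k$ sites up to time $s$ with probability at most $Ce^{-cs/k^2}$.

Let $\rho_j$ be the first time at which at least $2^j$ frogs are awake, and choose $K$ with $2m\le2^K<4m$. The visited set is an interval, so $\T(0,m)\wedge\T(0,-m)\le\rho_K$. For $0\le j<K$, the strong Markov property at $\rho_j$, applied to $2^j$ of the active frogs, gives
\[
\P\big(\rho_{j+1}-\rho_j>v2^{j-K}\big)\le\big(C\exp(-cv2^{j-K}/4^{j+1})\big)^{2^j}\le\exp(Cm-cv/m).
\]
Since $\rho_0=0$ and $\sum_{j<K}2^{j-K}<1$, a union bound completes the proof.
\end{proof}

\section{The upper tail of the first passage time: Proof of the main theorem}\label{sec:main}

The first proposition says that the fixed wall is the cheapest local delay.

\begin{prop}\label{prop:local}
\begin{itemize}
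\item[(i)] For every $M>0$,
\[
\liminf_{u\to\infty}\frac{-1}{\sqrt u}\log\P\big(\T(0,\lceil M\sqrt u\rceil)\ge u\big)\ge\kappa .
\]
\item[(ii)] For every $\eta\in(0,1/5)$ there is $M_0(\eta)\ge1$ with the following property. For every $M>0$, all sufficiently large $u$, all $a\ge M_0(\eta)\sqrt u$ and all integers $1\le k\le M\sqrt u$,
\[
\P\big(\T_{[-a,k)}(0,k)\ge u\big)\le e^{-(1-\eta)\kappa\sqrt u}\le e^{-\sqrt u}.
\]
\end{itemize}
\end{prop}

The second describes the typical fluctuations of $X_n:=\T(0,n)-\mu n$.

\begin{prop}\label{prop:gauss}
\begin{itemize}
\item[(i)] There are identically distributed variables $D_m$, $m\in\Z$, with all moments finite, such that
\[
0\le\T(l,m)+\T(m,n)-\T(l,n)\le D_m\qquad(l\le m\le n).
\]
Moreover, $\T_{[m-a,n)}(m,n)=\T(m,n)$ whenever $n>m$ and $a\ge D_m$.
\item[(ii)] We have $0\le\E X_n\le C$ and $\|X_n\|_4\le C\sqrt n$. There is $\sigma\in(0,\infty)$ such that $\E X_n^2/n\to\sigma^2$.
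\item[(iii)] The variables $X_n/(\sigma\sqrt n)$ converge in law to a standard normal variable.
\end{itemize}
\end{prop}

For the third, fix a sequence $(n,\Delta)$ with $\Delta/\sqrt n\to\infty$. Limits and the word ``eventually'' refer to this sequence. Define a length and a speed by
\[
\ell:=\max\{n/\Delta,\sqrt\Delta\},\qquad\fs:=\Delta/\ell=\min\{\Delta^2/n,\sqrt\Delta\}.
\]
Both tend to infinity. With $A:=\max\{\kappa,1/(2\sigma^2)\}$, we have
\begin{equation}\label{eq:scales}
\Delta\le\ell^2,\qquad\fs\le\ell,\qquad n\le\fs\ell^2,\qquad c\fs\le I_n(\Delta)\le A\fs .
\end{equation}
Given $M\ge1$ and $\e\in(0,1)$, let $b:=\lceil M\ell\rceil$ and $m:=\lceil n/b\rceil$. For $j\ge1$, put
\begin{equation}\label{eq:blocks}
Y_j:=\T_{[(j-2)b,\,jb)}\big((j-1)b,jb\big),\qquad Z_j:=(Y_j-\mu b)\,\1\{Y_j\le\e\ell^2\}.
\end{equation}

\begin{prop}\label{prop:trunc}
Let $\eta\in(0,1/5)$. If $M$ is sufficiently large and $\e$ is sufficiently small, then eventually, for all $\kJ\subset\{1,\dots,m\}$ and all $v\in\R$,
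\[
\P\Big(\sum_{j\in\kJ}Z_j\ge v\Big)\le\exp\Big(\eta\fs-\min\Big\{A\fs,\frac{(v-\eta\Delta)_+^2}{2\sigma^2n}\Big\}\Big).
\]
\end{prop}

The last proposition combines a fixed wall with a Gaussian deviation.

\begin{prop}\label{prop:lower}
Suppose that $n\to\infty$, $0\le u=O(n)$, $v/\sqrt n\to\infty$ and $v=O(n^{3/4})$. Then
\[
\P\big(\T(0,n)\ge\mu n+u+v\big)\ge W(u)\exp\Big(-(1+o(1))\frac{v^2}{2\sigma^2n}\Big).
\]
\end{prop}

We now deduce the main results. The assertion about the variance is contained in Proposition~\ref{prop:gauss}-(ii).

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}: upper bound on the probability]
Fix $\eta\in(0,1/5)$. Choose $M\ge M_0(\eta)$ and $\e$ so that Proposition~\ref{prop:trunc} applies and $16A\sqrt\e\le\eta$. Call $j\in\{1,\dots,m\}$ \emph{bad} if $Y_j>\e\ell^2$. Set
\[
k_1:=4A/\sqrt\e,\qquad k_0:=\lfloor k_1\fs/\ell\rfloor\le k_1 .
\]
By Proposition~\ref{prop:local}-(ii), each index is eventually bad with probability at most $e^{-\sqrt\e\ell}$. The variables $Y_j$ with $j$ of a given parity are independent, and $m\le\ell^3$. So eventually
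\begin{equation}\label{eq:manybad}
\P(\text{more than $k_0$ indices are bad})\le2\big(me^{-\sqrt\e\ell}\big)^{(k_0+1)/2}\le2e^{-\sqrt\e\ell(k_0+1)/4}\le2e^{-A\fs}.
\end{equation}

Fix $\kB\subset\{1,\dots,m\}$ with $|\kB|\le k_0$. For each maximal run $R=\{i,\dots,j\}$ of consecutive elements of $\kB$, put
\[
U_R:=\T_{[(i-2)b,\,jb)}\big((i-1)b,jb\big).
\]
Let $\kJ$ be the set of indices in $\{1,\dots,m\}$ at distance at least $2$ from $\kB$, and let $V:=\sum_{j\in\kJ}Z_j$. The variables $U_R$ and $V$ depend on disjoint sets of walks, so they are independent.

Suppose that $\kB$ is the set of bad indices. At most $2k_0$ indices lie outside $\kB\cup\kJ$, and they are not bad. The triangle inequality gives
\[
\T(0,n)\le\T(0,mb)\le\sum_RU_R+V+\mu(n+b)+2k_0\e\ell^2 .
\]
Here $b=o(\Delta)$ and $2k_0\e\ell^2\le8A\sqrt\e\,\Delta\le\eta\Delta/2$. Hence, eventually, $\T(0,n)\ge\mu n+\Delta$ forces $\sum_RU_R+V\ge(1-\eta)\Delta$.

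Round $U_R\wedge\Delta$ down to a multiple $u_R$ of $\eta\Delta/k_1$, and put $u:=\sum_Ru_R$. If some $U_R$ exceeds $\Delta$, then $u\ge(1-\eta)\Delta$. Otherwise $u\ge\sum_RU_R-\eta\Delta$. Thus
\begin{equation}\label{eq:event}
U_R\ge u_R\ \text{ for all }R,\qquad\text{and}\qquad u\ge(1-\eta)\Delta\ \text{ or }\ V\ge(1-2\eta)\Delta-u .
\end{equation}
We bound the probability of \eqref{eq:event} for fixed values $(u_R)$. If $\kB\neq\varnothing$, then $k_0\ge1$, and so $\ell^2\le k_1\Delta$. Every nonzero $u_R$ then lies in $[\eta\ell^2/k_1^2,\ell^2]$, while each run covers a distance of at most $k_1b=O(\ell)$. Therefore Proposition~\ref{prop:local}-(ii) applies to $U_R$. By independence, Proposition~\ref{prop:trunc} and the inequality $\sum_R\sqrt{u_R}\ge\sqrt u$, the probability of \eqref{eq:event} is at most
\[
\exp\Big(\eta\fs-(1-\eta)\kappa\sqrt u-\min\Big\{A\fs,\frac{((1-3\eta)\Delta-u)_+^2}{2\sigma^2n}\Big\}\Big).
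\]
When $u\ge(1-\eta)\Delta$, the minimum vanishes and no bound on $V$ is needed.

Note that $I_n(\Delta)=\min_{u\ge0}\{\kappa\sqrt u+(\Delta-u)_+^2/(2\sigma^2n)\}$. Rescaling $u$ shows that $I_n(a\Delta)\ge a^2I_n(\Delta)$ for $0<a\le1$. By \eqref{eq:scales}, the last display is therefore at most
\[
\exp\big(\eta\fs-(1-\eta)(1-3\eta)^2I_n(\Delta)\big).
\]
For each $\kB$, the number of choices of $(u_R)$ is bounded. The number of sets $\kB$ is at most $(m+1)^{k_0}=\exp(O(\fs\ell^{-1}\log\ell))=e^{o(\fs)}$. We sum over these choices, add \eqref{eq:manybad}, and let $\eta\searrow0$. Since $\fs\le CI_n(\Delta)$, this gives $-\log\P(\T(0,n)\ge\mu n+\Delta)\ge(1-o(1))I_n(\Delta)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}: lower bound on the probability]
Let $u_*$ attain the minimum in $I_n(\Delta)$, and put $v_*:=\Delta-u_*$. Comparison with $u=\Delta$ gives
\begin{equation}\label{eq:vstar}
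v_*^2\le2\sigma^2\kappa\,n\sqrt\Delta .
\end{equation}
By passing to subsequences, we may assume that $\Delta/n\to\infty$ or that $\Delta=O(n)$.

In the first case $v_*=o(\Delta)$, so $I_n(\Delta)\sim\kappa\sqrt\Delta$. The probability is at least $W(\mu n+\Delta)$, and Lemma~\ref{lem:rw}-(ii) gives the claim.

In the second case $n\to\infty$ and $v_*=O(n^{3/4})$. Apply Proposition~\ref{prop:lower} with $u=u_*$ and $v=\max\{v_*,\sqrt n\,\fs^{1/4}\}$. Then $v^2/n\le v_*^2/n+o(\fs)$. Moreover, Lemma~\ref{lem:rw}-(ii) gives $-\log W(u_*)\le(1+\eta)\kappa\sqrt{u_*}+C(\eta)$ for every $\eta>0$. The claim follows from \eqref{eq:scales}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:main}]
If $\Delta/n^{2/3}\to\infty$, then \eqref{eq:vstar} gives $v_*=o(\Delta)$, so $I_n(\Delta)\sim\kappa\sqrt\Delta$. Comparison with \eqref{eq:CKN} shows that $r_*=\kappa$, and $E(\1_{[1,\infty)})=\kappa$ by \eqref{eq:BM}. This proves (i).

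Next, $I_n(xn^{2/3})=n^{1/3}I_1(x)$. The choice $u=0$ is optimal for $I_1(x)$ exactly when $2\sigma^2\kappa\ge\sqrt u\,(2x-u)$ for all $u\in[0,x]$. The right-hand side is largest at $u=2x/3$, where it equals $2(2x/3)^{3/2}$. This proves (ii) and (iii).
\end{proof}

\section{Optimality of the fixed wall: Proof of Proposition~\ref{prop:local}}\label{sec:wall}

We first reduce the proposition to a lower bound for a discretized energy. Section~\ref{subsec:energy} derives this bound from a differential inequality, which is proved in Section~\ref{subsec:heat}.

\subsection{Reduction to a discretized energy}\label{subsec:local}
Fix $M\ge1$ and $\e\in(0,1)$. By Lemma~\ref{lem:start}, we can fix $\alpha\in(0,1/4)$ such that for all large $u$,
\begin{equation}\label{eq:alpha}
\P\Big(\T(0,\lceil3\alpha\sqrt u\rceil)\wedge\T(0,-\lceil3\alpha\sqrt u\rceil)>\e u\Big)\le e^{-2\sqrt u}.
\end{equation}
For an integer $J>M/\alpha$, put $\delta:=M/J$ and $p:=\lceil\alpha/\delta\rceil$, so that $\alpha\le p\delta<2\alpha$. Let $\kF_J$ be the compact set of all $f=(f_j)_{|j|\le J}\in[0,1]^{2J+1}$ such that
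\[
f_0=0,\qquad f_J=1,\qquad f_p\wedge f_{-p}\le\e,\qquad f_j\text{ and }f_{-j}\text{ are non-decreasing in }j\ge0 .
\]
For $1\le j\le J$, define the cells $Q_j:=((j-1)\delta,j\delta)$ and $Q_{-j}:=-Q_j$. For $f\in\kF_J$, set
\[
\vartheta_f(x):=\PB_x\big(\tau_{k\delta}\ge f_k-f_j\ \ \forall\,|k|\le J\big)\quad(x\in Q_j),\qquad\kE(f):=-\int_{-M}^M\log\vartheta_f(x)\,\dd x .
\]

\begin{lem}\label{lem:energy}
We have $\displaystyle\liminf_{J\to\infty}\inf_{f\in\kF_J}\kE(f)\ge\sqrt{1-\e}\;G(2H(M)-1)$.
\end{lem}

\begin{proof}[\bf Proof of Proposition~\ref{prop:local}]
(i) Fix $M,\e,\alpha,J$ as above. Let $x_j:=j\lceil\delta\sqrt u\rceil$ and $F_j:=1\wedge(\T(0,x_j)/u)$ for $|j|\le J$. Let $u$ be large. If $\T(0,\lceil M\sqrt u\rceil)\ge u$ and the event in \eqref{eq:alpha} fails, then $F\in\kF_J$. The vector $F$ takes at most $(u+2)^{2J+1}$ values. Hence there is $f^u\in\kF_J$ with
\[
\P\big(\T(0,\lceil M\sqrt u\rceil)\ge u\big)\le e^{-2\sqrt u}+(u+2)^{2J+1}\,\P(F=f^u).
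\]
Suppose that $F=f^u$. For every integer $y$ between $0$ and $x_j$,
\begin{equation}\label{eq:constraint}
t(y,x_k)\ge u(f^u_k-f^u_j)\qquad\forall\,|k|\le J .
\end{equation}
This is trivial if $f_j^u=1$. Otherwise $\T(0,y)\le uf^u_j$, and \eqref{eq:constraint} follows from $\T(0,x_k)\le\T(0,y)+t(y,x_k)$. For each $y$ with $0<|y|\le x_J$, we use \eqref{eq:constraint} with the smallest possible $|j|$, and we denote its probability by $q_u(y)$. The walks are independent, so $\P(F=f^u)\le\prod_yq_u(y)$.

Every sequence $u\to\infty$ has a subsequence along which $f^u$ converges to some $f\in\kF_J$. Let $x\in Q_j$ and $y=\lfloor x\sqrt u\rfloor$. For large $u$, the index attached to $y$ is $j$. By Donsker's theorem, $(t(y,x_k)/u)_k$ converges in law to $(\tau_{k\delta})_k$ under $\PB_x$. The portmanteau theorem gives $\limsup q_u(\lfloor x\sqrt u\rfloor)\le\vartheta_f(x)$. By Fatou's lemma,
\[
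\liminf\frac{-1}{\sqrt u}\sum_y\log q_u(y)\ge\kE(f)
\]
along the subsequence. So the lower limit in (i) is at least $\min\{2,\inf_{\kF_J}\kE\}$. We let $J\to\infty$ and then $\e\searrow0$. By Lemma~\ref{lem:energy}, the lower limit is at least $G(2H(M)-1)$. It is also non-increasing in $M$, while $G(2H(M)-1)\to\kappa$ as $M\to\infty$. This proves (i) for every $M>0$.

(ii) Suppose that a geodesic from $0$ to $k$ has a vertex to the left of $-a$. By \eqref{eq:record}, it jumps from the last such vertex to a positive site. Hence, by independence,
\[
\P\big(\T_{[-a,k)}(0,k)\ge u\big)\prod_{x<-a}\P(t(x,0)>u)\le\P(\T(0,k)\ge u).
\]
Now apply (i) and Lemma~\ref{lem:rw}-(iii). The last inequality in (ii) holds because $\kappa\ge5/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:energy}}\label{subsec:energy}
For a bounded open interval $\Omega$, let $(P^\Omega_s)_{s\ge0}$ be the semigroup of Brownian motion killed on leaving $\Omega$.

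\begin{lem}\label{lem:heat}
Let $0=s_0<\dots<s_k$, and let $\Omega_1\supset\dots\supset\Omega_k$ be bounded open intervals. Define $\theta(0,\cdot):=1$ and
\[
\theta(s,\cdot):=P^{\Omega_i}_{s-s_{i-1}}\big[\theta(s_{i-1},\cdot)|_{\Omega_i}\big],\qquad s_{i-1}<s\le s_i .
\]
Then, for $s_{i-1}<s\le s_i$,
\begin{equation}\label{eq:harnack}
-\theta_{xx}\ge s^{-1/2}\,\zeta(\theta)\,|\theta_x|\qquad\text{on }\Omega_i .
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma~\ref{lem:energy}]
Fix $f\in\kF_J$ and an auxiliary number $N\ge2M$.

\smallskip
\noindent\textbf{Step 1: The energy as an integral over time.}
For $v\in[0,1)$, let
\[
R(v):=\min\{k\delta:k\ge1,\ f_k>v\},\qquad r(v):=R(v)-\delta .
\]
If $v<f_{-J}$, let $L(v):=\max\{k\delta:k\le-1,\ f_k>v\}$ and $l(v):=L(v)+\delta$. If $v\ge f_{-J}$, let $L(v):=-N$ and $l(v):=-M$. We think of $L(v)$ and $R(v)$ as the walls at time $v$. Up to finitely many points, $[l(v),r(v)]$ is the union of the cells $Q_j$ with $f_j\le v$. Put
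\[
\theta(s,x):=\PB_x\big(L(1-s+w)<B_w<R(1-s+w)\ \ \forall w\in[0,s)\big),\qquad0\le s\le1 .
\]
The interval $(L(v),R(v))$ grows with $v$ and changes finitely many times. By the Markov property, $\theta$ is of the form considered in Lemma~\ref{lem:heat}.

For $x\in Q_j$, the quantity $\theta(1-f_j,x)$ increases to $\vartheta_f(x)$ as $N\to\infty$. It is at least $\PB_0(\max_{[0,1]}|B|<\delta)>0$. By dominated convergence, it suffices to bound
\[
\kE_N:=-\sum_j\int_{Q_j}\log\theta(1-f_j,x)\,\dd x
\]
from below, uniformly in $N$ and $f$.

For $x\in Q_j$, the function $s\mapsto\theta(s,x)$ is positive, continuous and piecewise smooth on $[0,1-f_j]$. It starts from $1$ and satisfies $\theta_s=\frac12\theta_{xx}\le0$. Write $\psi_v:=\theta(1-v,\cdot)$. Integrating in $s$ and using Tonelli's theorem, we get
\begin{equation}\label{eq:production}
\kE_N=\frac12\int_0^1\Psi(v)\,\dd v,\qquad\Psi(v):=\int_{l(v)}^{r(v)}\frac{-\psi_v''(x)}{\psi_v(x)}\,\dd x .
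\end{equation}

\smallskip
\noindent\textbf{Step 2: The values near the walls are small at most times.}
For $v<1-\delta$, \eqref{eq:BM} gives
\[
\psi_v(r(v))\le\PB_0\Big(\max_{[0,\delta]}B<\delta+R(v+\delta)-R(v)\Big)\le\frac{\delta+R(v+\delta)-R(v)}{\sqrt\delta}.
\]
Since $0\le R\le M$, we have $\int_0^{1-\delta}(R(v+\delta)-R(v))\,\dd v\le M\delta$. The same argument applies to the left wall before time $f_{-J}$. Hence
\[
\int_0^1\psi_v(r(v))\,\dd v+\int_0^{f_{-J}}\psi_v(l(v))\,\dd v\le2(M+2)\sqrt\delta .
\]
Put $\beta:=\delta^{1/4}$. Call $v\in[\e,1)$ \emph{good} if $\psi_v(r(v))\le\beta$ and, in case $v<f_{-J}$, also $\psi_v(l(v))\le\beta$. By Markov's inequality, the times in $[\e,1)$ that are not good have measure at most $2(M+2)\beta$.

\smallskip
\noindent\textbf{Step 3: A lower bound at good times.}
Fix a good $v$. Put $s:=1-v$, and drop $v$ from the notation. By \eqref{eq:harnack},
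\begin{equation}\label{eq:variation}
\sqrt s\,\Psi\ge\int_l^r\big|(G\circ\psi)'(x)\big|\,\dd x .
\end{equation}
We distinguish three cases.

\emph{Case 1: $v\ge f_{-J}$.} A path from $l=-M$ that stays in $(-2M,0)$ avoids both walls. So $\psi(l)\ge2H(M)-1$, and \eqref{eq:variation} gives
\[
\sqrt s\,\Psi\ge G(2H(M)-1)-G(\beta).
\]

\emph{Case 2: $v<f_{-J}$ and $r-l\ge\frac83\sqrt s$.} A path that stays in $(l,r)$ avoids both walls. So $\psi$ is at least $2H(4/3)-1>3/5$ at the midpoint of $[l,r]$. It is at most $\beta$ at both endpoints. By \eqref{eq:variation} and Lemma~\ref{lem:kappa},
\[
\sqrt s\,\Psi\ge2G(3/5)-2G(\beta)\ge\tfrac32-2G(\beta).
\]

\emph{Case 3: $v<f_{-J}$ and $r-l<\frac83\sqrt s$.} Here we follow the classical proof of Lyapunov's inequality. Since $v\ge\e\ge f_p\wedge f_{-p}$, we have $r-l\ge\alpha$. Therefore
\[
\bar\psi:=\max_{[l,r]}\psi\ge c_\alpha:=\PB_0\Big(\max_{[0,1]}|B|<\alpha/2\Big)>0 .
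\]
Take $J$ so large that $\beta<c_\alpha$. The maximum is then attained at some $x_0\in(l,r)$. Since $\psi$ is concave,
\[
\Psi\ge\frac{\psi'(l)-\psi'(r)}{\bar\psi}\ge\frac{\bar\psi-\beta}{\bar\psi}\Big(\frac1{x_0-l}+\frac1{r-x_0}\Big)\ge\Big(1-\frac\beta{c_\alpha}\Big)\frac4{r-l}\ge\Big(1-\frac\beta{c_\alpha}\Big)\frac3{2\sqrt s}.
\]

By Lemma~\ref{lem:kappa}, $G(2H(M)-1)\le\kappa<3/2$. So in all three cases $\sqrt s\,\Psi\ge G(2H(M)-1)-o(1)$ as $J\to\infty$, uniformly in $f$, $N$ and $v$. Finally, $\Psi\ge0$ at all times, and
\[
\frac12\int_{\{v\text{ good}\}}\frac{\dd v}{\sqrt{1-v}}\ge\sqrt{1-\e}-\sqrt{2(M+2)\beta}.
\]
The lemma now follows from \eqref{eq:production}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:heat}}\label{subsec:heat}
For $a>0$, consider the inequality
\[
(*)_a:\qquad-\psi''\ge a^{-1/2}\zeta(\psi)|\psi'| .
\]
We prove the following claim.

\smallskip
\emph{Let $\Omega=(l,r)$ be bounded. Suppose that $\psi$ is real analytic near $\overline\Omega$, maps $\overline\Omega$ into $[0,1)$, and satisfies $(*)_a$ on $\Omega$. Then $P_s^\Omega\psi$ satisfies $(*)_{a+s}$ on $\Omega$ for every $s>0$.}

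\smallskip
The claim implies the lemma. Indeed, $P^\Omega_s\psi$ extends analytically to $\R$ through its sine series, and it maps $\overline\Omega$ into $[0,1)$. So the claim can be applied again on any subinterval. We start from the constant $1-a$, where $0<a<1$, which satisfies $(*)_a$. It follows that $(1-a)\theta(s,\cdot)$ satisfies $(*)_{a+s}$. Since $\theta<1$ for $s>0$, letting $a\searrow0$ gives \eqref{eq:harnack}.

To prove the claim, we first make the initial datum vanish at the boundary. For $0<\rho\le\sqrt a$, put
\[
\psi_\rho(x):=\min\Big\{\psi(x),\,H\Big(\frac{x-l}\rho\Big),\,H\Big(\frac{r-x}\rho\Big)\Big\},\qquad x\in\overline\Omega .
\]
Since $-H''(z)=zH'(z)$, each of the three functions satisfies $(*)_a$. In particular they are concave. Thus $\psi_\rho$ is concave and Lipschitz, and it vanishes at $l$ and $r$. By analyticity, there is a finite set $\Sigma\subset\overline\Omega$, containing $l$ and $r$, outside which $\psi_\rho$ agrees locally with one of the three functions. So $\psi_\rho$ satisfies $(*)_a$ outside $\Sigma$.

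Let $\phi(s,x):=P^\Omega_s\psi_\rho(x)$. This is the solution of the heat equation on $\R$ whose initial datum is the extension of $\psi_\rho$ that is odd about both $l$ and $r$. The extension is Lipschitz, and its second derivative is a locally finite measure with no atoms at $l$ or $r$. This has three consequences.
\begin{itemize}
\item The function $\phi$ is smooth for $s>0$, and $\phi,\phi_x,\phi_{xx}$ are continuous up to $s=0$ outside $\Sigma$.
\item We have $0\le\phi\le\max_{\overline\Omega}\psi<1$ on $\overline\Omega$, and $\phi_x$ is bounded.
\item The function $\phi_{xx}(s,\cdot)$ is the Dirichlet heat kernel applied to the nonpositive measure $\psi_\rho''$. So $\phi_{xx}\le0$ in $\Omega$, and $\phi=\phi_{xx}=0$ at $l$ and $r$ for $s>0$.
\end{itemize}
Fix a sign, put $g(s):=\pm(a+s)^{-1/2}$, and define
\[
w:=-\phi_{xx}-g\,\zeta(\phi)\,\phi_x .
\]
Then $w$ is bounded below. It vanishes at $l$ and $r$ for $s>0$, and it is nonnegative at $s=0$ outside $\Sigma$.

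Let $\kL:=\partial_s-\frac12\partial_x^2$, and evaluate $\zeta$ and its derivatives at $\phi$. We have
\[
\kL\phi_{xx}=0,\qquad\kL(\zeta\phi_x)=-\tfrac12\zeta''\phi_x^3-\zeta'\phi_x\phi_{xx},\qquad g'=-\tfrac12g^3 .
\]
Using $\zeta''=\zeta(\zeta')^2$ and then $\phi_{xx}=-w-g\zeta\phi_x$, we obtain
\begin{align*}
\kL w&=\tfrac12g^3\zeta\phi_x+\tfrac12g\zeta(\zeta')^2\phi_x^3+g\zeta'\phi_x\phi_{xx}\\
&=-g\phi_x\,\zeta'\,w+\tfrac12\,g\phi_x\,\zeta\,(g-\zeta'\phi_x)^2 .
\end{align*}
At a point where $w<0$, the inequality $\phi_{xx}\le0$ forces $g\phi_x>0$. Therefore
\begin{equation}\label{eq:super}
\kL w>0\quad\text{wherever }s>0\text{ and }w<0 .
\end{equation}

To deal with the points of $\{0\}\times\Sigma$, let $h(s,x):=\sum_{y\in\Sigma}\E^{\rm BM}_x|B_s-y|^{-1/2}$. This function is positive and satisfies $\kL h=0$ for $s>0$. It is continuous outside $\{0\}\times\Sigma$, and it tends to infinity at these points by Fatou's lemma. Let $\gamma,S>0$, and suppose that $w+\gamma h$ takes a negative value on $[0,S]\times\overline\Omega$. It then attains a negative minimum at a point of $(0,S]\times\Omega$. At this point $w<0$ and $\kL w=\kL(w+\gamma h)\le0$, which contradicts \eqref{eq:super}. Letting $\gamma\searrow0$, we get $w\ge0$.

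Since both signs are allowed, $\phi(s,\cdot)$ satisfies $(*)_{a+s}$. As $\rho\searrow0$, the functions $\psi_\rho$ converge boundedly to $\psi$ on $\Omega$. So $\phi(s,\cdot)$ and its derivatives converge to $P^\Omega_s\psi$ and its derivatives. This proves the claim. \qed

\section{Gaussian fluctuations: Proof of Proposition~\ref{prop:gauss}}\label{sec:gauss}

\subsection{Proof of Proposition~\ref{prop:gauss}-(i)}
Since $\kappa>1$, Proposition~\ref{prop:local}-(i) and the triangle inequality give
\begin{equation}\label{eq:onestep}
\P(\T(0,1)\ge u)\le Ce^{-\sqrt u},\qquad\|\T(0,n)\|_p\le C(p)\,n\quad(p\ge1).
\end{equation}
Combining this with Lemma~\ref{lem:rw}-(i), we get for $d\in\N$,
\begin{equation}\label{eq:longjump}
\P\big(t(0,d)=\T(0,d)\big)\le\P\big(t(0,d)\le d^{3/2}\big)+d\,\P\big(\T(0,1)\ge\sqrt d\big)\le Cd\,e^{-d^{1/4}} .
\end{equation}
With the convention $\sup\varnothing=0$, define
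\[
\Lambda_m:=\sup\{y-m:\ x<m\le y,\ t(x,y)=\T(x,y)\},\qquad D_m:=\T(m,m+\Lambda_m).
\]
By \eqref{eq:longjump}, $\P(\Lambda_m\ge k)\le C\sum_{d>k}d^2e^{-d^{1/4}}$. By \eqref{eq:onestep} and the Cauchy--Schwarz inequality,
\[
\E D_m^p\le C(p)\sum_kk^p\,\P(\Lambda_m=k)^{1/2}<\infty .
\]

Let $l<m\le n$; the case $l=m$ is trivial. Let $y$ be the first vertex in $[m,\infty)$ of a geodesic from $l$ to $n$. Then $y\le m+\Lambda_m$, and
\[
\T(l,n)=\T(l,y)+\T(y,n)\ge\T(l,m)+\T(m,n)-\T(m,y)\ge\T(l,m)+\T(m,n)-D_m .
\]
Next, suppose that a geodesic from $m$ to $n>m$ visits some $x<m$. It later jumps from $(-\infty,m)$ to a site $y\in[m,m+\Lambda_m]$. So $m-x\le\T(m,x)\le\T(m,y)\le D_m$. This proves (i). \qed

\subsection{Proof of Proposition~\ref{prop:gauss}-(ii) and (iii)}
The sequence $\E\T(0,n)$ is subadditive, and $\E\T(0,n)-\E D_0$ is superadditive by (i). Hence $0\le\E X_n\le\E D_0$. Put $\bar X_n:=X_n-\E X_n$.

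\smallskip
\noindent\textbf{Step 1: Approximation by an independent sum.}
Fix $m,n\ge1$. Let $\T'$ and $D'$ be obtained by resampling all the walks started in $(-\infty,m)$. Then $\T'(m,m+n)$ has the law of $\T(0,n)$ and is independent of $\T(0,m)$. Let $a:=\lceil n^{1/4}\rceil$. By (i),
\[
|\T(m,m+n)-\T(m+a,m+n)|\le\T(m,m+a)+D_{m+a},
\]
and the same holds for $\T'$. Also by (i), $\T(m+a,m+n)=\T'(m+a,m+n)$ unless $D_{m+a}\vee D'_{m+a}>a$. The probability of this exception decays faster than any power of $n$. Using \eqref{eq:onestep}, and (i) once more at $m$, we obtain
\begin{equation}\label{eq:coupling}
\big\|\T(0,m+n)-\T(0,m)-\T'(m,m+n)\big\|_4\le Cn^{1/4}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Moments.}
Let $a_p(k):=\max_{n\le2^k}\|\bar X_n\|_p$. By \eqref{eq:coupling},
\begin{align*}
a_2(k+1)&\le\sqrt2\,a_2(k)+C2^{k/4},\\
a_4(k+1)&\le\big(2a_4(k)^4+6a_2(k)^4\big)^{1/4}+C2^{k/4}.
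\end{align*}
The first recursion gives $a_2(k)\le C2^{k/2}$. The second then gives $a_4(k+1)\le2^{1/4}a_4(k)+C2^{k/2}$, so $\|X_n\|_4\le C\sqrt n$. Applying \eqref{eq:coupling} again, we get
\[
\Var X_{m+n}\le\Var X_m+\Var X_n+C(m+n)^{3/4}.
\]
We now use the lemma of de Bruijn and Erd\H os \cite{dBE}. It states that if $c_n\ge0$ and $c_{m+n}\le c_m+c_n+\varphi(m+n)$, where $\varphi\ge0$ is non-decreasing and $\sum_n\varphi(n)/n^2<\infty$, then $c_n/n$ has a finite limit. Thus $\Var X_n/n\to\sigma^2$ for some $\sigma\in[0,\infty)$.

\smallskip
\noindent\textbf{Step 3: Positivity of $\sigma$.}
Let $\T^*:=\min_{x\le0}\T(x,n)$. By (i), $|\T^*-\T(0,n)|\le D_0$. So it suffices to show that $\Var\T^*\ge cn$ for large $n$. By \eqref{eq:record}, a geodesic from $x\le0$ to $n$ is increasing after its last nonpositive vertex. Hence
\begin{equation}\label{eq:directed}
\T^*=\min\Big\{\sum_{i=1}^kt(x_{i-1},x_i):\ k\ge1,\ x_0\le0<x_1<\dots<x_k=n\Big\}.
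\end{equation}
Choose a minimizing sequence by a deterministic rule. It is a geodesic. Given $K\in\N$, call its $i$th jump \emph{short} if $i\ge2$ and $t(x_{i-1},x_i)\le K$. The expected number of edges of $[0,n]$ covered by the other jumps is at most $1+\E\Lambda_1+n\epsilon_K$, where
\[
\epsilon_K:=\sum_{d\ge1}d\,\P\big(K<t(0,d)=\T(0,d)\big).
\]
By \eqref{eq:longjump} and dominated convergence, $\epsilon_K\to0$ as $K\to\infty$.

For each $z$, the event $\{t(x,z+1)>z+1-x\ \ \forall x\le z\}$ has probability $q:=\prod_{j\ge1}(1-2^{-j})>0$. If it occurs and $0\le z<n$, then the walk whose jump covers the edge $(z,z+1)$ takes a left step during that jump. A short jump covers at most $K$ edges. Fix $K$ with $\epsilon_K\le q/2$. Then the number $N$ of left steps taken during short jumps satisfies
\[
\E N\ge(qn/2-C)/K .
\]

Let $\omega$ be one of the $Kn$ increments $S^x_i-S^x_{i-1}$ with $1\le x\le n$ and $1\le i\le K$. Write $\T^*_\pm$ for the value of $\T^*$ when $\omega$ is set to $\pm1$. Changing $\omega$ from $-1$ to $+1$ shifts the rest of the walk $S^x$ by $+2$. This does not increase any $t(x,y)$ with $y>x$, and it strictly decreases those with $t(x,y)\ge i$. By \eqref{eq:directed}, $\T^*_-\ge\T^*_+$, and the difference is at least $1$ when $\omega$ is counted in $N$. Therefore
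\[
-\Cov(\T^*,\omega)=\E\big[(\T^*_--\T^*_+)\1\{\omega=-1\}\big]\ge\P(\omega\text{ is counted in }N).
\]
We sum over $\omega$ and apply the Cauchy--Schwarz inequality. This gives $\Var\T^*\ge(\E N)^2/(Kn)\ge cn$ for large $n$, and (ii) is proved.

\smallskip
\noindent\textbf{Step 4: The central limit theorem.}
Fix $k\in\N$. The $L^4$ Wasserstein distance does not increase under convolution, so \eqref{eq:coupling} can be iterated. It shows that the law of $\bar X_n$ is within distance $C(k)n^{1/4}$ of the law of a sum of $k$ independent copies of $\bar X_{\lfloor n/k\rfloor}$. By (ii), the normalized third moments of these copies are bounded. The Berry--Esseen theorem gives
\[
\limsup_{n\to\infty}\big|\P(\bar X_n\le z\sigma\sqrt n)-\Phi(z)\big|\le C/\sqrt k,\qquad z\in\R .
\]
Letting $k\to\infty$ proves (iii). \qed

\section{Moderate deviations: Proofs of Propositions~\ref{prop:trunc} and \ref{prop:lower}}\label{sec:moderate}

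\subsection{Proof of Proposition~\ref{prop:trunc}}
We use the notation of \eqref{eq:scales} and \eqref{eq:blocks}, and begin with the moments of the variables $Z_j$.

\begin{lem}\label{lem:block}
Fix $\gamma\ge1$, $M\ge M_0(\eta)$ and $0<\e\le(41\gamma)^{-2}$. Then eventually $|\E Z_1|\le C_0$, where $C_0$ is an absolute constant. Moreover,
\[
\E Z_1^2=(1+o(1))\sigma^2b,\qquad\sup_{i\ne j}|\E Z_iZ_j|=o(b),\qquad\E\big[|Z_1|^3e^{\gamma|Z_1|/\ell}\big]=O(\ell^{7/4}).
\]
\end{lem}
\begin{proof}
By Proposition~\ref{prop:gauss}-(i), $Z_1=X_b$ unless $D_0>b$ or $\T(0,b)>\e\ell^2$. By that proposition and \eqref{eq:onestep}, the probabilities of these events decay faster than any power of $\ell$. Hence $\|Z_1-X_b\|_4\to0$. Proposition~\ref{prop:gauss}-(ii) now gives the statements on $\E Z_1$ and $\E Z_1^2$, and also $\E|Z_1|^3=O(\ell^{3/2})$.

In the same way, $\|Z_1+Z_2-X_{2b}\|_2=O(1)$. So $\E(Z_1+Z_2)^2=(2+o(1))\sigma^2b$, which means that $\E Z_1Z_2=o(b)$. If $|i-j|\ge2$, then $Z_i$ and $Z_j$ are independent, and $|\E Z_iZ_j|\le C_0^2$.

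For the last estimate, put $K:=41\gamma$ and $v_0:=\ell\log\ell/(4\gamma)$. Let $v_0\le v\le\e\ell^2$ and $u:=(Kv/\ell)^2$. Then $(\log\ell)^2\le u\le v\le\ell^2$. Cut $[0,b]$ at integer points into at most $v/u$ pieces, each of length at most
\[
1+2bu/v=1+2bK\sqrt u/\ell\le5MK\sqrt u .
\]
If $Y_1\ge v$, then one of the pieces $[x,y]$ satisfies $\T_{[-b,y)}(x,y)\ge u$. There are at most $b$ pieces, and $b\ge M_0(\eta)\sqrt u$. So Proposition~\ref{prop:local}-(ii) gives, eventually,
\[
\P(Y_1\ge v)\le be^{-\sqrt u}=be^{-Kv/\ell}\qquad(v_0\le v\le\e\ell^2).
\]
Eventually $v_0>\mu b$. Then $|Z_1|>v_0$ implies $v_0<Z_1\le Y_1\le\e\ell^2$. Summing over the integer values of $Y_1$, we get
\[
\E\big[|Z_1|^3e^{\gamma|Z_1|/\ell}\big]\le\ell^{1/4}\,\E|Z_1|^3+\ell^8\,b\,e^{-(K-\gamma)v_0/\ell}=O(\ell^{7/4})+b\ell^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:trunc}]
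Put $\Gamma:=2A/\eta$. Choose an integer $q\ge2$ with $3\sigma^2\Gamma^2/(2q)\le\eta/3$, and let $\gamma:=q^3\Gamma$. Take $M\ge\max\{M_0(\eta),3C_0\Gamma/\eta\}$ and $\e\le(41\gamma)^{-2}$.

Let $V$ be a sum of $k\le q^2$ distinct variables $Z_j$, and let $0\le\lambda'\le q\Gamma/\ell$. Then $|V|^3e^{\lambda'|V|}\le q^6\sum_j|Z_j|^3e^{\gamma|Z_j|/\ell}$, where the sum runs over the same indices. We use $e^x\le1+x+x^2/2+|x|^3e^{|x|}$, Lemma~\ref{lem:block}, and $\lambda'\ell^{7/4}=o(b)$. This gives
\begin{equation}\label{eq:group}
\log\E e^{\lambda'V}\le k\Big(C_0\lambda'+(1+o(1))\frac{(\lambda')^2\sigma^2b}2\Big),
\end{equation}
uniformly in $V$ and $\lambda'$.

Write $\sum_{j\in\kJ}Z_j=V_1+V_2$, where $V_2$ collects the indices divisible by $q^2$. Then $V_2$ is a sum of at most $m/q^2$ independent terms. The sum $V_1$ splits into independent groups of fewer than $q^2$ terms. Let $p:=q/(q-1)\le q$ and $0\le\lambda\le\Gamma/\ell$. H\"older's inequality and \eqref{eq:group} give
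\begin{align*}
\log\E e^{\lambda(V_1+V_2)}&\le\frac1p\log\E e^{p\lambda V_1}+\frac1q\log\E e^{q\lambda V_2}\\
&\le C_0\lambda m+(1+o(1))\Big(p+\frac1q\Big)\frac{\lambda^2\sigma^2mb}2 .
\end{align*}
Here $p+1/q\le1+3/q$, $mb\le n+b$ and $\lambda^2b=o(1)$. By \eqref{eq:scales}, $\lambda^2n\le\Gamma^2\fs$ and $\lambda m\le\Gamma\fs/M+o(1)$. By our choice of $q$ and $M$, Chernoff's bound eventually yields
\[
\P\Big(\sum_{j\in\kJ}Z_j\ge v\Big)\le\exp\Big(\eta\fs-\lambda v+\frac{\lambda^2\sigma^2n}2\Big)\qquad(0\le\lambda\le\Gamma/\ell).
\]
The proposition is trivial for $v\le\eta\Delta$, so let $v>\eta\Delta$. If $v/(\sigma^2n)\le\Gamma/\ell$, take $\lambda=v/(\sigma^2n)$. Otherwise take $\lambda=\Gamma/\ell$, for which $\lambda v-\lambda^2\sigma^2n/2\ge\lambda v/2\ge A\fs$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Fix $z>1$. In this subsection we use the parameters
\[
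m:=\Big\lceil\frac{v^2}{z^2\sigma^2n}\Big\rceil,\qquad b:=\Big\lfloor\frac{n-1}m\Big\rfloor,\qquad h:=\lceil b^{1/10}\rceil,\qquad\nu:=\mu+\frac{(z+1)\sigma}{\sqrt b}.
\]
Then $m\to\infty$, $m=O(\sqrt n)$, $b\ge c\sqrt n$ and $m\sqrt b\sim v/(z\sigma)$. Both $n-mb$ and $h^3$ are $o(v)$. Hence, for large $n$,
\begin{equation}\label{eq:enough}
\nu\le h,\qquad u\le hn,\qquad\nu mb-h^3\ge\mu n+v .
\end{equation}
For $0\le j<m$, let $B_j:=(jb,(j+1)b]$, and define
\begin{align*}
\kW&:=\big\{t(x,y)\ge u+hy-h^3\ \ \forall x\le0<y\big\},\\
\kA_j&:=\big\{\T_{B_j}\big(jb+x,(j+1)b+y\big)\ge\nu b+h(y-x)\ \ \forall\,1\le x\le b,\ y\ge1\big\}.
\end{align*}
These events depend on disjoint sets of walks, so they are independent.

\smallskip
\noindent\textbf{Step 1: The events force the delay.}
Suppose that they all occur. By \eqref{eq:record}, a geodesic from $0$ to $n$ is increasing after its last nonpositive vertex. For $0\le j\le m$, let $jb+y_j$ be the first vertex of this final part that lies to the right of $jb$. We claim that
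\[
\T(0,jb+y_j)\ge u-h^3+\nu jb+hy_j .
\]
For $j=0$, this follows from $\kW$. If $y_j\le b$, then $\kA_j$ carries the bound from $j$ to $j+1$. If $y_j>b$, then $y_{j+1}=y_j-b$, and we use $h\ge\nu$. This proves the claim. The case $j=m$ and \eqref{eq:enough} give $\T(0,n)\ge\mu n+u+v$.

\smallskip
\noindent\textbf{Step 2: The probability of $\kA_0$.}
By \eqref{eq:onestep} and Lemma~\ref{lem:rw}-(i), with probability tending to one,
\[
\T(x,x+1)\le h\quad(0\le x<b),\qquad t(x,x+d)\ge hd\quad(1\le x\le b,\ d\ge h^2).
\]
Suppose that this holds and that $\T(0,b)\ge\nu b+h^3$. Then $\T(x,b)\ge\nu b+h^3-hx$ for $1\le x\le b$. This gives the inequality in $\kA_0$ when $y\le h^2$. If $y>h^2$, consider a path from $x$ to $b+y$ whose last jump starts at $x'\in B_0$. Its time is at least
\[
\T(x,x')+h(b-x')+hy\ge\T(x,b)+hy\ge\nu b+h(y-x).
\]
So $\kA_0$ occurs. Since $h^3=o(\sqrt b)$, Proposition~\ref{prop:gauss}-(iii) gives $\liminf\P(\kA_0)\ge1-\Phi(z+1)$.

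\smallskip
\noindent\textbf{Step 3: The probability of $\kW$.}
The walk started at $x\le0$ meets the requirement of $\kW$ if $t(x,1)>u$ and $t(x,y)-t(x,1)\ge hy$ for all $y>h^2$. By the strong Markov property and Lemma~\ref{lem:rw}-(i), this has probability at least
\[
\P(t(x,1)>u)\,\big(1-Che^{-h/4}\big).
\]
We use this bound for $-n\le x\le0$. For $x<-n$, \eqref{eq:enough} gives $u+hy\le h(y-x)$. So the probability that one of these remaining walks violates $\kW$ is at most
\[
\sum_{x<-n}\ \sum_{y\ge1}e^{-(y-x)/(2h)}=o(1).
\]
Since $h\ge cn^{1/20}$, we conclude that $\P(\kW)\ge(1-o(1))W(u)$.

\smallskip
Combining the three steps, we obtain
\[
\P\big(\T(0,n)\ge\mu n+u+v\big)\ge W(u)\exp\Big((1+o(1))\,\frac{\log(1-\Phi(z+1))}{z^2}\cdot\frac{v^2}{\sigma^2n}\Big).
\]
Since $z^{-2}\log(1-\Phi(z+1))\to-1/2$ as $z\to\infty$, the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{AMP} O.~S.~M. Alves, F.~P. Machado and S.~Yu. Popov, \emph{The shape theorem for the frog model}, Ann. Appl. Probab. \textbf{12} (2002), 533--546.

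\bibitem{BR} J. B\'erard and A.~F. Ram\'irez, \emph{Large deviations of the front in a one-dimensional model of $X+Y\to2X$}, Ann. Probab. \textbf{38} (2010); arXiv:0807.2349.

\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux and P. Petit, \emph{Large deviations at the transition for sums of Weibull-like random variables}, arXiv:2007.08164.

\bibitem{dBE} N.~G. de Bruijn and P. Erd\H os, \emph{Some linear and some quadratic recursion formulas. II}, Indag. Math. \textbf{14} (1952), 152--163.

\bibitem{CKN} V.~H. Can, N. Kubota and S. Nakajima, \emph{Upper tail large deviation for the one-dimensional frog model}, arXiv:2312.02745.

\bibitem{CKN2} V.~H. Can, N. Kubota and S. Nakajima, \emph{Upper tail large deviation for the first passage time in the frog model on $\Z^d$ with $d\ge2$}, arXiv:2610.14678.

\bibitem{CQR} F. Comets, J. Quastel and A.~F. Ram\'irez, \emph{Fluctuations of the front in a one dimensional model of $X+Y\to2X$}, Trans. Amer. Math. Soc. \textbf{361} (2009); arXiv:math/0607549.

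\bibitem{DGRS} A. Drewitz, J. G\"artner, A.~F. Ram\'irez and R. Sun, \emph{Survival probability of a random walk among a Poisson system of moving traps}, arXiv:1010.3958.

\bibitem{IST} K. Ishige, P. Salani and A. Takatsu, \emph{Characterization of $F$-concavity preserved by the Dirichlet heat flow}, arXiv:2207.13449.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MVK} B. Meerson, A. Vilenkin and P.~L. Krapivsky, \emph{Survival of a static target in a gas of diffusing particles with exclusion}, arXiv:1406.3502.

\bibitem{MOBC} M. Moreau, G. Oshanin, O. B\'enichou and M. Coppey, \emph{Pascal principle for diffusion-controlled trapping reactions}, arXiv:cond-mat/0303273.

\bibitem{Nag} A.~V. Nagaev, \emph{Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I, II}, Theory Probab. Appl. \textbf{14} (1969), 51--64 and 193--208.

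\bibitem{RS} A.~F. Ram\'irez and V. Sidoravicius, \emph{Asymptotic behavior of a stochastic combustion growth process}, J. Eur. Math. Soc. \textbf{6} (2004), 293--334.

\end{thebibliography}

\end{document}
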